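\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{freetext}[theorem]{}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\op}{{\rm op}}
\newcommand{\Ae}{{A^{\rm e}}}
\newcommand{\Ue}{{U^{\rm e}}}
\newcommand{\Ce}{{C^{\rm e}}}
\newcommand{\Aop}{{A^{\rm op}}}
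\newcommand{\Uop}{{U^{\rm op}}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\blact}{\blacktriangleright}
\newcommand{\bract}{\blacktriangleleft}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\FP}{{\rm FP}_\infty}
\newcommand{\lo}{\otimes^{\rm L}}

\begin{document}

\title{Poincar\'e duality and the Gorenstein property for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brown-Goodearl conjecture for a noetherian left and right Hopf algebroid $U$ that is projective over a possibly noncommutative base $A$ with a rigid dualising complex and a resolution by finitely generated projective bimodules. If $U$ has a rigid dualising complex as well, or if it is affine and satisfies a polynomial identity, we prove that $U$ is Gorenstein if and only if $A$ is. In the first case, Poincar\'e duality then comes for free: the complex $\RHom_U(A,U)$ is invertible over $A$. Both facts are derived from a formula for the inverse dualising complex of $U$, which needs no antipode and also establishes Van den Bergh duality for Hopf algebroids. In the applications, we obtain dualising modules and show that a noetherian Hopf algebra is Artin-Schelter Gorenstein as soon as it has a rigid dualising complex.
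\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Finite-dimensional Hopf algebras are self-injective. The conjecture of Brown and Goodearl \cite{BG} (see \cite{Br1, Br2} for surveys) predicts what becomes of this for a noetherian Hopf algebra $H$ over a field $k$: it should be \emph{Artin-Schelter (AS) Gorenstein}, that is, of finite injective dimension $d$, with $\Ext^\bullet_H(k,H)$ one-dimensional and concentrated in degree $d$, and this on both sides. Brown and Zhang \cite{BZ} showed that $H$ then has a rigid dualising complex, and computed it.

The conjecture is known in the presence of a polynomial identity (PI), by Wu and Zhang \cite{WZ} in the affine case and by Huang, Tang, Wang, and Zhang \cite{HTWZ} in general. Lu, Wu, and Zhang \cite{LWZ} deduced it from the existence of a rigid dualising complex with additional properties. Rogalski, Won, and Zhang \cite{RWZ} proved it for weak Hopf algebras that are finite over an affine centre; see also \cite{LW} for weak Hopf-Galois extensions.

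For a Hopf algebroid $U$ over an algebra $A$, the place of $\Ext_H^\bullet(k,H)$ is taken by the complex
$$
\Lambda := \RHom_U(A,U).
$$
Here, its good behaviour has so far been a \emph{hypothesis}: it is assumed in the Poincar\'e duality theorem of Kowalzig and Kr\"ahmer \cite{KK}, and again by Chemla, Gavarini, and Kowalzig \cite[\S6.4]{CGK} in their study of dualising modules and their quantisations. It can be verified for enveloping algebras of Lie-Rinehart algebras, where an explicit resolution of $A$ is at hand \cite{Che, LL}. The proofs for Hopf algebras do not carry over, as they use that tensoring with a finite-dimensional module is exact and has exact adjoints. This fails once $A$ is not semisimple; moreover, $U$ need not have an antipode, nor any nonzero finite-dimensional module.

\subsection{Aims and objectives}

Since $A \otimes \Aop$ is a Hopf algebroid over $A$, one cannot expect $U$ to be less singular than its base. The question we address is therefore the following: is a noetherian Hopf algebroid over a Gorenstein base itself Gorenstein, and does it satisfy Poincar\'e duality?

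\subsection{Main results}

Throughout, \emph{Hopf algebroid} means a left bialgebroid that is both a left and a right Hopf algebroid, and it is called \emph{projective} if its four natural $A$-module structures are so (see \S\ref{prelim} for all conventions). For an algebra $C$, write $\Omega_C$ for $\RHom_{\Ce}(C,\Ce)$. In \S\ref{base} and \S\ref{inverse}, we compute $\Omega_U$ when $A$ has what we call \emph{Hochschild duality}, a property shared by algebras with Van den Bergh duality and by the Gorenstein bases considered below.

\begin{maintheorem}
\label{thmA}
Let $(U,A)$ be a projective Hopf algebroid. Assume that $A$ has Hochschild duality and is of type $\FP$ as a $U$-module.
\begin{enumerate}
\item The functor $\Omega_A \lo_A -$ lifts to an equivalence $\Psi$ from the derived category of right $U$-modules to that of left $U$-modules, and in $\sD(\Ue)$ one has
$$
\Omega_U \simeq \Lambda \lo_{\Aop} \Psi(U).
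$$
\item If $A$ has Van den Bergh duality of dimension $n$ and finite projective dimension over $U$, and if $\Lambda$ is an invertible $A$-bimodule placed in degree $d$, then $U$ has Van den Bergh duality of dimension $n+d$.
\end{enumerate}
\end{maintheorem}

This extends formulae known for Hopf algebras \cite{BZ} and for Lie-Rinehart algebras \cite{Che, LL}. Its proof reveals that the vanishing of the Hochschild cohomology $H^\bullet(U, U \otimes N)$ in high degrees only depends on the restriction of the right $U$-module $N$ to $A$. This \emph{restriction principle} replaces the exactness used for Hopf algebras, and in \S\ref{gorenstein} it leads to our main result.

\begin{maintheorem}
\label{thmB}
Let $(U,A)$ be a noetherian projective Hopf algebroid, where $A$ is noetherian, of type $\FP$ over $\Ae$, and has a rigid dualising complex. Assume that
\begin{enumerate}
\item $U$ has a rigid dualising complex, or
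\item $U$ is affine and satisfies a polynomial identity.
\end{enumerate}
Then $U$ is Gorenstein if and only if $A$ is Gorenstein.
\end{maintheorem}

The conditions on $A$ hold for all commutative affine algebras, all finite-dimensional algebras, and many others, see \S\ref{filtered}. In case (i), we obtain Poincar\'e duality as well.

\begin{maintheorem}
\label{thmC}
Let $(U,A)$ be a noetherian projective Hopf algebroid, with $A$ as in Theorem \ref{thmB} and Gorenstein. Then $U$ has a rigid dualising complex $R$ if and only if $U$ is Gorenstein and $\Lambda$ is a tilting complex over $A$. In this case, $R^{-1} \simeq \Lambda \lo_{\Aop} \Psi(U)$. If, in addition, $A$ is local, or commutative with connected spectrum, then $\Ext^i_U(A,U)$ vanishes in all degrees but one, where it is a dualising module.
\end{maintheorem}

Already for $A=k$, this removes the additional hypotheses in \cite{LWZ}: the Brown-Goodearl conjecture is \emph{equivalent} to an affirmative answer to Brown's question \cite[Question~F]{Br1} whether every noetherian Hopf algebra has a rigid dualising complex. We do not settle that question, hence not the conjecture in full. Nor do we prove that $\Lambda$ is invertible under hypothesis (ii) of Theorem \ref{thmB} alone. In \S\ref{examples}, we apply the results to weak Hopf algebras, to filtered Hopf algebroids, and to the dualising modules of \cite{CGK}.

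\section{Preliminaries}
\label{prelim}

We work over a field $k$, to which unadorned tensor products refer. For an algebra $C$, put $\Ce := C \otimes C^\op$, let $\sD(C)$ be the derived category of left modules, and let $H^\bullet(C,-)$ denote Hochschild cohomology. \emph{Noetherian} means left and right noetherian, and \emph{Gorenstein} means noetherian of finite injective dimension on both sides. A module is \emph{of type $\FP$} if it has a resolution by finitely generated projective modules.

\subsection{Bialgebroids}

Let $(U,A,s,t,\Delta,\eps)$ be a left bialgebroid \cite{Bo}. A left $U$-module $M$ and a right $U$-module $N$ are $A$-bimodules by
$$
a \lact m \ract b := s(a)t(b)m, \qquad a \blact n \bract b := n\, t(a)s(b).
$$
We call $U$ \emph{projective} if ${}_\lact U$, $U_\ract$, ${}_\blact U$, and $U_\bract$ are projective $A$-modules. The tensor product $M \otimes_A M'$ of two left modules is a left module by means of $\Delta(u) = u_{(1)} \otimes_A u_{(2)}$, with unit object $A$. The kernel of $\eps$ is a left ideal, and
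\begin{equation}
\label{split}
U = s(A) \oplus \ker \eps = t(A) \oplus \ker\eps .
\end{equation}
In particular, a projective $U$ is faithfully flat as a left module over $s(A)$ and over $t(A)$. To lighten the notation, we write $N \otimes_s M$ and $N \otimes_t M$ for the tensor products over the subalgebras $s(A)$ and $t(A)$; the latter is the tensor product over $\Aop$ in the introduction. Similarly, $\Hom_s(N,N')$ consists of the right $s(A)$-linear maps.

\subsection{Left and right Hopf algebroids}

\begin{definition}
By a \emph{Hopf algebroid} we mean a left bialgebroid for which both Hopf-Galois maps
\begin{align*}
\alpha_\ell &: U \otimes_t U \to U \otimes_A U, & u \otimes v &\mapsto u_{(1)} \otimes u_{(2)}v, \\
\alpha_r &: U \otimes_s U \to U \otimes_A U, & u \otimes v &\mapsto u_{(1)}v \otimes u_{(2)}
\end{align*}
are bijective. We put $u_+ \otimes_t u_- := \alpha_\ell^{-1}(u \otimes 1)$ and $u_{[+]} \otimes_s u_{[-]} := \alpha_r^{-1}(1 \otimes u)$.
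\end{definition}

We need the following identities from \cite{Sch} and \cite[\S2.3]{CGK}:
\begin{gather}
\label{id1}
t(a)u_+ \otimes_t u_- = u_+ \otimes_t u_-t(a), \qquad (uv)_+ \otimes_t (uv)_- = u_+v_+ \otimes_t v_-u_-, \\
\label{id2}
(s(a)t(b))_+ \otimes_t (s(a)t(b))_- = s(a) \otimes_t s(b), \qquad u_+u_- = s(\eps(u)), \\
\label{id3}
u_{+(1)} \otimes_A u_{+(2)}u_- = u \otimes_A 1, \\
\label{id4}
u_{+(1)} \otimes_A u_{+(2)} \otimes_t u_- = u_{(1)} \otimes_A u_{(2)+} \otimes_t u_{(2)-}, \\
\label{id5}
u_+ \otimes_t u_{-[+]} \otimes_s u_{-[-]} = u_{(1)+} \otimes_t u_{(1)-} \otimes_s u_{(2)}.
\end{gather}
The coopposite $U_{\rm coop}$ is a Hopf algebroid over $\Aop$ in which $s$ and $t$, as well as the two translation maps, are interchanged. Hence each identity has a mirror image. From \eqref{id2}, \eqref{id5}, and their mirror images one gets
\begin{equation}
\label{id6}
u_+u_{-[+]} \otimes_s u_{-[-]} = 1 \otimes_s u, \qquad u_{[+]}u_{[-]+} \otimes_t u_{[-]-} = 1 \otimes_t u.
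\end{equation}

For a left module $M$ and right modules $N$ and $P$, the formulae
$$
(n \otimes_t m) \leftslice u := nu_+ \otimes_t u_-m, \qquad (n \otimes_s m) \leftslice u := nu_{[+]} \otimes_s u_{[-]}m
$$
define right $U$-actions, and $(uf)(p) := f(pu_{[+]})u_{[-]}$ defines a left action on $\Hom_s(P,N)$, see \cite[Prop.~3.1.1]{CGK}. The $A$-bimodule underlying $N \otimes_t M$ is $M \otimes_A N$.

\begin{lemma}
\label{galois}
Let $M$, $N$, and $P$ be as above.
\begin{enumerate}
\item The maps
\begin{align*}
U \otimes_t M &\to U \otimes_A M, & u \otimes m &\mapsto u_{(1)} \otimes u_{(2)}m, \\
U \otimes_s M &\to M \otimes_A U, & u \otimes m &\mapsto u_{(1)}m \otimes u_{(2)}
\end{align*}
are bijective and turn left multiplication into the diagonal action. The first one turns $\leftslice$ into right multiplication on the factor $U$.
\item The map $N \otimes_t U \to N \otimes_s U$, $n \otimes u \mapsto (n \otimes 1) \leftslice u$, is bijective and turns right multiplication into $\leftslice$.
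\item The functor $P \otimes_t -$ from left to right $U$-modules is left adjoint to $\Hom_s(P,-)$, with the usual unit and counit.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (i) are $\alpha_\ell \otimes_U M$ and $\alpha_r \otimes_U M$, and the last claim there is \eqref{id3}. By \eqref{id6}, the inverse in (ii) is $n \otimes_s u \mapsto nu_+ \otimes_t u_-$. The two identities \eqref{id6} also say that the evaluation $P \otimes_t \Hom_s(P,N) \to N$ and the coevaluation $M \to \Hom_s(P, P \otimes_t M)$ are $U$-linear, which is (iii).
\end{proof}

Thus a right module $P$ that is invertible as an $A$-bimodule yields an equivalence between left and right $U$-modules: it is a \emph{dualising module} in the sense of \cite[\S3.2]{CGK}.

\subsection{Tilting and dualising complexes}
\label{tilting}

A complex of bimodules over two algebras is called \emph{tilting} if the derived tensor product with it is an equivalence of derived categories. We use the following standard facts, see \cite{Ri, Ye, RZ} and, for the last one, \cite{Iw}.
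\begin{itemize}
\item[--] A complex of bimodules is tilting if and only if, on one side, it is a perfect generator whose derived endomorphism algebra is the algebra acting on the other side. Equivalently, it is perfect on both sides and both homothety maps are isomorphisms.
\item[--] Over a local algebra, or a commutative one with connected spectrum, a tilting complex is a shifted invertible bimodule.
\item[--] For a bounded complex over a Gorenstein algebra, finite injective, finite flat, and finite projective dimension are equivalent.
\end{itemize}

Let $C$ be of type $\FP$ over $\Ce$, with a resolution $\cP \to C$ by finitely generated projective bimodules. We represent $\Omega_C$ by $\Hom_{\Ce}(\cP,\Ce)$, a bounded below complex of projective bimodules. For a left module $N$ and a right module $M$, one has
\begin{equation}
\label{omega}
\Hom_{\Ce}(\cP, N \otimes M) = M \otimes_C \Omega_C \otimes_C N .
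\end{equation}
Tensor products without the superscript ${\rm L}$ are always formed termwise. Tensoring with a bounded below complex of flat modules preserves quasi-isomorphisms of bounded below complexes.

A \emph{dualising complex} over a noetherian algebra $C$ is a bounded complex $R$ of bimodules which, on both sides, has finite injective dimension and finitely generated cohomology, and for which the homotheties $C \to \RHom_C(R,R)$ and $C \to \RHom_{C^\op}(R,R)$ are isomorphisms. It is \emph{rigid} \cite{VdB1} if $R \simeq \RHom_{\Ce}(C, R \otimes R)$ in $\sD(\Ce)$. These notions are left-right symmetric. The next lemma is a variant of \cite[Prop.~8.4]{VdB1} and of the commutative reduction formula in \cite{AILN}.

\begin{lemma}
\label{rigid}
Let $C$ be noetherian, of type $\FP$ over $\Ce$, with rigid dualising complex $R$. Then
$$
H^i(C, N \otimes C) \simeq \Ext^i_C(R,N)
$$
for every left module $N$. If $C$ is Gorenstein, then $R$ is tilting with inverse $\Omega_C$.
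\end{lemma}

\begin{proof}
Truncating an injective resolution over $\Ce$, we may assume that $R$ is bounded with terms injective on both sides. Put $E := \Omega_C \otimes_C R$. This is a bounded below complex of bimodules that are flat on the left, and by \eqref{omega} rigidity reads $R \otimes_C E \simeq R$. Let $F \to R$ be a projective resolution over $\Ce$ and consider the maps of complexes of bimodules
$$
E \longrightarrow \Hom_C(F,R) \otimes_C E \longrightarrow \Hom_C(F, R \otimes_C E).
$$
The first one is induced by the homothety, hence is a quasi-isomorphism. So is the second, because on the left $F$ is homotopy equivalent to a bounded above complex of finitely generated projectives. Therefore $E \simeq \RHom_C(R,R) \simeq C$ in $\sD(\Ce)$, and this isomorphism is realised by quasi-isomorphisms $E \leftarrow \tau_{\leq 0}E \to C$.

Let $I$ be an injective left module. Then $\Hom_C(R,I)$ is a bounded complex of flat left modules. The evaluation $R \otimes_C \Hom_C(R,I) \to I$ is a quasi-isomorphism: resolving the first factor by finitely generated projective right modules identifies its source with $\Hom_C(\RHom_{C^\op}(R,R),I)$. We obtain quasi-isomorphisms
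$$
\Omega_C \otimes_C I \longleftarrow E \otimes_C \Hom_C(R,I) \longleftarrow \tau_{\leq 0}E \otimes_C \Hom_C(R,I) \longrightarrow \Hom_C(R,I),
$$
natural in $I$, between complexes with a common lower bound. Applying them to an injective resolution of $N$ and totalising proves the first claim.

If $C$ is Gorenstein, then $R$ is perfect on both sides, hence tilting. Representing it by a bounded complex of bimodules that are projective on the left, we find $\Omega_C \lo_C R \simeq E \simeq C$.
\end{proof}

\begin{definition}
An algebra $A$ has \emph{Hochschild duality} if it is of type $\FP$ over $\Ae$, the complex $\Omega_A$ is tilting, and there is an $m$ such that $H^i(A, N \otimes A) = 0$ for all $i>m$ and all left modules $N$.
\end{definition}

By Lemma \ref{rigid}, this holds for a Gorenstein algebra of type $\FP$ over $\Ae$ that has a rigid dualising complex. It also holds if $A$ has \emph{Van den Bergh duality} of dimension $n$ \cite{VdB2}, that is, if $A$ is perfect over $\Ae$ and $\Omega_A$ is an invertible bimodule placed in degree $n$.

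By \eqref{omega}, the last condition in the definition says that $\Omega_A \otimes_A N$ is exact in degrees above $m$ for all $N$. The modules of cocycles of $\Omega_A$ in degrees $\geq m$ are then flat on the right, so that
\begin{equation}
\label{derived}
\Omega_A \otimes_A N \simeq \tau_{\leq m}\Omega_A \otimes_A N \simeq \Omega_A \lo_A N .
\end{equation}

\section{Hochschild cohomology of the base}
\label{base}

In this section and the next, $(U,A)$ is a projective Hopf algebroid and $A$ has Hochschild duality.

\subsection{The adjoint action}

We regard a $U$-bimodule $X$ as an $A$-bimodule by means of the target map, $a \cdot x \cdot b := t(b)\,x\,t(a)$. Its Hochschild cohomology in degree zero is the centraliser $X^t$ of $t(A)$. By \eqref{id1}, this is a left $U$-module under the \emph{adjoint action}
$$
u \cdot x := u_+ x u_- ,
$$
and by \eqref{id2} the element $s(a)t(b)$ acts as $x \mapsto s(a)xs(b)$. Equivalently, $X^t = \Hom_{\Ue}(W,X)$ for the bimodule $W := U \otimes_t U$, with the action induced by $\leftslice$.

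Let $\bH : \sD^+(\Ue) \to \sD^+(U)$ be the right derived functor of $X \mapsto X^t$. Since $U$ is projective, $U \otimes_t \cP \otimes_t U$ is a projective resolution of $W$. Hence the complex of $A$-bimodules underlying $\bH(X)$ is $\Hom_{\Ae}(\cP,X)$, on which $A$ acts through $s$, and the cohomology of $\bH(X)$ is $H^\bullet(A,X)$.

If a further algebra $T$ acts on $X$ by bimodule endomorphisms, we resolve $X$ by injective $\Ue \otimes T$-modules. These are injective over $\Ue$ as $k$ is a field, so such additional actions are respected by all isomorphisms below.

We consider $U \otimes_A X$ as a $U$-bimodule with the diagonal action on the left and the given one on the right, and $X \otimes_s U$ as a bimodule with the given action on the left and $\leftslice$ on the right. Part (i) of the following lemma has well-known precursors in \cite{St, BZ, LL}.

\begin{lemma}
\label{adjoint}
For a $U$-bimodule $X$, there are natural isomorphisms
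\begin{enumerate}
\item $\RHom_{\Ue}(U,X) \simeq \RHom_U(A,\bH(X))$,
\item $\bH(U \otimes_A X) \simeq U \otimes_A \bH(X)$,
\item $\bH(X \otimes_s U) \simeq \bH(X) \otimes_A U$.
\end{enumerate}
The last two hold in $\sD(U)$ and are the obvious ones on the underlying complexes.
\end{lemma}

\begin{proof}
The left adjoint of $X \mapsto X^t$ is $M \mapsto W \otimes_U M$, formed with respect to $\leftslice$. By Lemma \ref{galois}(i), this is the functor $M \mapsto M \otimes_A U$, which is exact and sends $A$ to $U$. Hence $X \mapsto X^t$ preserves injectives and $\Hom_{\Ue}(U,X) = \Hom_U(A,X^t)$, which gives (i).

On both $U \otimes_A X$ and $X \otimes_s U$, the subalgebra $t(A)$ acts through the factor $X$ only. As $U$ is projective and $A$ is of type $\FP$ over $\Ae$, the functors $H^i(A,-)$ commute with these two tensor products. Thus, if $X \to J$ is an injective resolution, $U \otimes_A J$ and $J \otimes_s U$ are acyclic resolutions, with centralisers $U \otimes_A J^t$ and $J^t \otimes_A U$. It remains to see that the adjoint action on these is the diagonal one. For $x \in J^t$, by \eqref{id4} and \eqref{id5} respectively,
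\begin{align*}
u \cdot (v \otimes_A x) &= u_{+(1)}v \otimes_A u_{+(2)}xu_- = u_{(1)}v \otimes_A u_{(2)} \cdot x, \\
u \cdot (x \otimes_s v) &= u_+xu_{-[+]} \otimes_s u_{-[-]}v = u_{(1)} \cdot x \otimes_s u_{(2)}v . \qedhere
\end{align*}
\end{proof}

\subsection{From right to left modules}

For a right $U$-module $N$, the space $A \otimes N$ is a $U$-bimodule. By \eqref{omega} and \eqref{derived}, as complexes of $A$-bimodules,
\begin{equation}
\label{underlying}
\bH(A \otimes N) \simeq \Omega_A \lo_A N .
\end{equation}
In particular, put $K := \bH(A \otimes U)$. This complex has two commuting left $U$-actions: the \emph{first} is the adjoint action, the \emph{second} comes from left multiplication on $U$. For the differential operators $\mathcal D$ on a smooth affine variety with canonical module $\omega$, it plays the r\^ole of the familiar $\mathcal D \otimes \omega^{-1}$.

\begin{proposition}
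\label{equivalence}
The complex $K$ is tilting. In other words, tensoring over the second action gives an equivalence
$$
\Psi := - \lo_U K : \sD(\Uop) \to \sD(U),
$$
and on underlying $A$-bimodules it is $\Omega_A \lo_A -$.
\end{proposition}

\begin{proof}
The last statement follows from \eqref{underlying} for $N = U$. Consider a left $A$-module $Z$ as a right $t(A)$-module, and form the right $U$-module $Z \otimes_t U$. The map $z \mapsto z \otimes 1$ induces a left $A$-linear map on Hochschild cohomology, and hence $U$-linear maps
$$
\theta^i_Z : U \otimes_s H^i(A, A \otimes Z) \to H^i\big(A, A \otimes (Z \otimes_t U)\big).
$$
Since $U$ is projective, they form a morphism of cohomological $\delta$-functors in $Z$. We claim that they are bijective.

First let $Z = {}_\blact N$ for a right $U$-module $N$. By Lemma \ref{galois}(ii) and Lemma \ref{adjoint}(iii), the target of $\theta^i_Z$ is the $U$-module $H^i(A, A \otimes N) \otimes_A U$, and $\theta^i_Z(1 \otimes x) = x \otimes 1$. So $\theta^i_Z$ is the second bijection in Lemma \ref{galois}(i). This applies to $N = \Hom_k(A,Y)$ for any vector space $Y$, on which $U$ acts by precomposition. Every left $A$-module $Z$ embeds into such a module. Assuming the claim in degrees below $i$, the long exact sequence of this embedding and the five lemma show first that $\theta^i_Z$ is injective for all $Z$, and then that it is bijective.

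For $Z = A$, the claim says that the map $\kappa : \Omega_A \to \Omega_A \otimes_A {}_\blact U \simeq K$, $x \mapsto x \otimes 1$, extends to an isomorphism $U \otimes_s \Omega_A \simeq K$ in $\sD(U)$ with respect to the first action. Since $\Omega_A$ is a perfect generator of $\sD(A)$, it follows that $K$ is a perfect generator of $\sD(U)$. Moreover, restriction along $\kappa$ gives
$$
\RHom_U(K,K) \simeq \RHom_A(\Omega_A, \Omega_A \lo_A {}_\blact U) \simeq U,
$$
and the second action of $u$ corresponds to $x \mapsto x \otimes u$, that is, to $u$. Hence $K$ is tilting.
\end{proof}

\section{The inverse dualising complex of a Hopf algebroid}
\label{inverse}

We now assume, in addition, that the $U$-module $A$ has a resolution $Q$ by finitely generated projectives, which is automatic if $U$ is noetherian. We represent $\Lambda$ by $\Hom_U(Q,U)$, a bounded below complex of projective right $U$-modules. For a right $U$-module $N$, set
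$$
T(N) := \RHom_{\Ue}(U, U \otimes N), \qquad T^i(N) := H^i(U, U \otimes N),
$$
so that $T(U) = \Omega_U$.

\subsection{The duality formula}

\begin{theorem}
\label{formula}
Under the above assumptions, the following statements hold.
\begin{enumerate}
\item $U$ is of type $\FP$ over $\Ue$. It is perfect over $\Ue$ if $A$ is perfect over both $\Ae$ and $U$.
\item One has $T(N) \simeq \Lambda \otimes_t \bH(A \otimes N)$ for every right module $N$, and $\Omega_U \simeq \Lambda \lo_t K$ in $\sD(\Ue)$. Here $U$ acts from the right by $\leftslice$, and from the left by the second action on $K$.
\item Suppose that $\Lambda$ has bounded cohomology. Then $\Omega_U$ is tilting if and only if the functor $\Phi := \Lambda \lo_t - : \sD(U) \to \sD(\Uop)$ is an equivalence. This is the case if $\Lambda$ is tilting as a complex of $A$-bimodules.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The complex $Q \otimes_A U$ resolves the bimodule $U$ by direct summands of finite sums of copies of $U \otimes_A U \simeq W$, and $W$ is resolved by $U \otimes_t \cP \otimes_t U$.

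(ii) As $U \otimes N = U \otimes_A (A \otimes N)$, Lemma \ref{adjoint}(ii) and Lemma \ref{galois}(i) give
$$
\bH(U \otimes N) \simeq U \otimes_A \bH(A \otimes N) \simeq U \otimes_t \bH(A \otimes N).
$$
On the last term, the adjoint action becomes left multiplication, and right multiplication on the original factor $U$ becomes $\leftslice$. Represent $\bH(A \otimes N)$ by a bounded complex $Z$, which is possible by \eqref{underlying}. Then, by Lemma \ref{adjoint}(i),
$$
T(N) \simeq \Hom_U(Q, U \otimes_t Z) = \Lambda \otimes_t Z,
$$
compatibly with $\leftslice$. For $N=U$, the complex $K$ is perfect for its first action. We may therefore choose $Z$ with terms flat over $t(A)$, so that the tensor product is the derived one.

(iii) By (ii), the functor $- \lo_U \Omega_U$ is $\Phi \circ \Psi$, and $\Psi$ is an equivalence. Replace $\Lambda$ by a bounded above complex of projective right $U$-modules. Its terms are projective over $s(A)$ and over $t(A)$, so that both functors in Lemma \ref{galois}(iii) preserve quasi-isomorphisms. Thus $\Phi$ has the right adjoint $\RHom_s(\Lambda,-)$, and the unit and counit are those of the adjunction between $- \lo_A \Lambda$ and $\RHom_{\Aop}(\Lambda,-)$. They are invertible if $\Lambda$ is tilting over $A$.
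\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (i) is contained in Proposition \ref{equivalence} and Theorem \ref{formula}(ii). In the situation of part (ii), Theorem \ref{formula} shows that $U$ is perfect over $\Ue$, and that $\Omega_U$ is a tilting complex whose only cohomology is $H^d(\Lambda) \otimes_t H^n(K)$, in degree $n+d$. This bimodule is invertible, since $H^d(\Lambda) \otimes_t -$ and $H^n \circ \Psi$ are equivalences of module categories.
\end{proof}

\subsection{The restriction principle}

\begin{corollary}
\label{restriction}
There is an integer $c$ with the following property. Let $N$ and $N'$ be right $U$-modules such that $N_\bract$ is a direct summand of $N'_\bract$ as a right $A$-module. If $T^i(N') = 0$ for all $i>m$, then $T^i(N) = 0$ for all $i > m+c$.
\end{corollary}

\begin{proof}
The assignment $G(Z) := \Lambda \otimes_t Z$ is a triangulated functor on $\sD^b(\Aop)$, and
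$$
T(N) \simeq G(\Omega_A \lo_A N)
$$
by Theorem \ref{formula}(ii) and \eqref{underlying}. Here $\Omega_A \lo_A N$ is a complex of right $A$-modules via $\bract$. Since $\Omega_A$ is tilting, in $\sD(\Aop)$ each of $A$ and $\Omega_A$ arises from the other one by finitely many shifts, cones, and direct summands. Apply $G(- \lo_A N)$ to these two constructions. It follows that each of $G(N_\bract)$ and $T(N)$ arises from the other one by a finite sequence of such operations, in which the shifts do not depend on $N$. So their top cohomological degrees differ by at most a constant. Finally, $G(N_\bract)$ is a direct summand of $G(N'_\bract)$.
\end{proof}

\section{The Gorenstein property}
\label{gorenstein}

In this section, $(U,A)$ is a noetherian projective Hopf algebroid, and $A$ is noetherian, of type $\FP$ over $\Ae$, and has a rigid dualising complex.

One implication in Theorem \ref{thmB} is elementary. Since $U$ is projective, injective left $U$-modules remain injective over $s(A)$ and over $t(A)$. If $U$ is Gorenstein, \eqref{split} therefore shows that $A$ is so.

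\emph{From now on, we assume that $A$ is Gorenstein.} Then $A$ and $\Aop$ have Hochschild duality, so that \S\ref{base} and \S\ref{inverse} apply to both $U$ and $U_{\rm coop}$. It suffices to treat one side:

\begin{lemma}
\label{oneside}
If $U$ has finite injective dimension as a left module, then it is Gorenstein.
\end{lemma}

\begin{proof}
The perfect complex $K$ then has finite injective dimension. For a right module $N$, the group $\Ext^i_{\Uop}(N,U) \simeq \Hom_{\sD(U)}(\Psi(N), K[i])$ vanishes for $i$ above a bound independent of $N$, since the cohomology of $\Psi(N)$ lies in a fixed interval.
\end{proof}

\subsection{The case of a rigid dualising complex}

\begin{theorem}
\label{caseone}
If $U$ has a rigid dualising complex $R$, then $U$ is Gorenstein.
\end{theorem}

\begin{proof}
By Theorem \ref{formula}(i), Lemma \ref{rigid} applies to $\Uop$ and gives
$$
T^i(N) \simeq \Ext^i_{\Uop}(R,N)
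$$
for every right module $N$. As ${}_\lact U$ is flat, $R_\bract$ has finite injective dimension over $A$. As $A$ is Gorenstein, it has finite projective dimension. So there is an $m$ with $\Ext^i_{\Aop}(R,Z) = 0$ for all $i>m$ and all right $A$-modules $Z$.

Given $N$, let $N' := \Hom_s(U,N)$ be the coinduced right $U$-module, with $(fu)(v) = f(uv)$. Since $U_\bract$ is projective,
$$
T^i(N') \simeq \Ext^i_{\Uop}(R,N') \simeq \Ext^i_{\Aop}(R,N) = 0 \qquad \text{for } i>m.
$$
The $U$-linear map $N \to N'$, $n \mapsto (v \mapsto nv)$, has the right $s(A)$-linear retraction $f \mapsto f(1)$. By Corollary \ref{restriction}, we conclude that $\Ext^i_{\Uop}(R,N) = 0$ for all $i>m+c$ and all $N$. In other words, $R$ is perfect as a complex of right $U$-modules.

Consequently, the left module $U \simeq \RHom_{\Uop}(R,R)$ lies in the thick subcategory of $\sD(U)$ generated by $R$. It therefore has finite injective dimension, and Lemma \ref{oneside} applies.
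\end{proof}

\subsection{Poincar\'e duality}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $R$ be a rigid dualising complex. By Theorem \ref{caseone}, $U$ is Gorenstein, so $\Lambda$ has bounded cohomology, and by Lemma \ref{rigid}, $\Omega_U \simeq R^{-1}$ is tilting. Theorem \ref{formula} now gives the formula for $R^{-1}$ and shows that $\Phi$ is an equivalence. Hence $\Phi(U) = \Lambda \otimes_t U$ is a tilting complex; in particular, it is perfect both for $\leftslice$ and for right multiplication. We draw three conclusions.

First, the unit of the adjunction at the $U$-module $A$ is the homothety $A \to \RHom_{\Aop}(\Lambda_\bract,\Lambda_\bract)$, which is thus an isomorphism.

Second, restrict the action $\leftslice$ on $\Lambda \otimes_t U$ to $s(A)$. The resulting complex has finite projective dimension because $U_\bract$ is projective. By \eqref{id2}, $s(A)$ acts on the factor $\Lambda$ only, so by \eqref{split} this complex contains $\Lambda_\bract$ as a direct summand. Hence $\Lambda_\bract$ has finite projective dimension.

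Third, each $H^j(\Lambda) \otimes_t U$ is finitely generated under right multiplication. By faithful flatness, each ${}_\blact H^j(\Lambda)$ is finitely generated over $A$.

The same arguments apply to $U_{\rm coop}$, which has the same underlying algebra and the same $\Lambda$, with $\blact$ and $\bract$ interchanged. Altogether, $\Lambda$ is perfect over $A$ on both sides and both homotheties are isomorphisms. So $\Lambda$ is tilting.

Conversely, let $U$ be Gorenstein and $\Lambda$ be tilting. Then $\Omega_U$ is tilting by Theorem \ref{formula}(iii), and its inverse $R$ is a dualising complex. As $R$ is perfect on both sides, \eqref{omega} gives
$$
\RHom_{\Ue}(U, R \otimes R) \simeq R \lo_U \Omega_U \lo_U R \simeq R,
$$
so $R$ is rigid. Finally, if $A$ is local, or commutative with connected spectrum, the tilting complex $\Lambda$ is a shifted invertible bimodule, see \S\ref{tilting}. Its only cohomology is then a dualising module by Lemma \ref{galois}(iii).
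\end{proof}

\subsection{The case of a polynomial identity}

Let $U$ be affine PI. We use the following classical facts \cite[Ch.~13]{MR}: $U$ is fully bounded and has finite classical Krull dimension $e$; its simple modules are finite-dimensional; and each prime factor $C = U/P$ has a simple artinian quotient ring, obtained by inverting the nonzero central elements. Moreover, by Jategaonkar's theorem \cite{Ja}, a finitely generated essential extension of a finite-dimensional module is finite-dimensional.

For a left module $M$, let $\Gamma(M)$ be the sum of its finite-dimensional submodules, so that ${\rm R}^i\Gamma = \varinjlim \Ext^i_U(U/J,-)$, where $J$ runs through the ideals of finite codimension. By Jategaonkar's theorem, $\Gamma$ preserves injectives and locally finite modules are $\Gamma$-acyclic. The next lemma is essentially known \cite{SZ, WZ}; we prove it in the form needed here.

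\begin{lemma}
\label{pi}
Let $V$ denote finite-dimensional left $U$-modules.
\begin{enumerate}
\item ${\rm R}^i\Gamma = 0$ for $i>e$.
\item $\Ext^i_U(V,M)$ is finite-dimensional for every finitely generated $M$.
\item If $\Ext^i_U(V,U) = 0$ for all $V$ and all $i>m$, then $U$ has left injective dimension at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finitely generated $M$, let $\dim M$ be the classical Krull dimension of $U/{\rm ann}(M)$. We prove by induction on $\dim M$ that ${\rm R}^i\Gamma(M) = 0$ for $i > \dim M$, that (ii) holds, and that, under the hypothesis of (iii), $\Ext^i_U(M,U) = 0$ for $i>m$. This suffices, as ${\rm R}^i\Gamma$ commutes with directed unions.

The module $M$ has a finite filtration whose factors are uniform left ideals $L$ of prime factors $C$ with $\dim C \leq \dim M$. Some finite sum $L^r$ contains a copy of $C$ with a quotient of smaller dimension. Our assertions pass to extensions and direct summands, so we may take $M = C$. They are clear if $C$ is finite-dimensional. Assume that it is not, and let $F$ be its quotient ring.

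The left $C$-module $\Tor_i^U(C,V)$ is finite-dimensional, hence torsion. Therefore $\Tor^U_i(F,V) = 0$, and
$$
\Ext^i_U(V,F) \simeq \Hom_F\big(\Tor^U_i(F,V),F\big) = 0 \qquad \text{for all } i.
$$
In particular, ${\rm R}\Gamma(F) = 0$. Since $F/C$ is a directed union of modules of smaller dimension, the first assertion follows.

Next, $\Ext^i_U(V,C)$ is a finitely generated right $C$-module, which is torsion by the same vanishing. It is thus killed by a central element $z \neq 0$, and embeds into $\Ext^i_U(V,C/zC)$. The latter is finite-dimensional by induction.

Finally, the centre of $C$ is a domain but not a field, so it contains an element $z$ transcendental over $k$. For $i>m$, the inductive hypothesis for $C/fC$ shows that every nonzero $f \in k[z]$ acts bijectively on the finitely generated right $U$-module $E := \Ext^i_U(C,U)$. If $E \neq 0$, then $E/E\mathfrak m$ is nonzero and finite-dimensional over $k$ for some maximal ideal $\mathfrak m$. But it is a vector space over $k(z)$, a contradiction.
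\end{proof}

The following argument is modelled on the graded one in \cite[\S4]{VdB1}.

\begin{lemma}
\label{flat}
The complex ${\rm R}\Gamma(U)$ of left $U$-modules has finite flat dimension.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the analogue of $\Gamma$ for right modules, and let $I$ be an injective resolution of $U$ over $\Ue$. The terms of $\Gamma'(I) = \varinjlim \Hom_{\Uop}(U/J,I)$ are injective left modules. Its cohomology $\varinjlim \Ext^i_{\Uop}(U/J,U)$ is locally finite on the left by the right-handed version of Lemma \ref{pi}(ii). So the inclusion $\Gamma(I) \cap \Gamma'(I) \to \Gamma'(I)$ is a quasi-isomorphism. By symmetry, so is the inclusion into $\Gamma(I)$, whence ${\rm R}\Gamma(U) \simeq {\rm R}\Gamma'(U)$ in $\sD(\Ue)$.

The truncation $I' := \tau_{\leq e}I$ consists of $\Gamma'$-acyclic bimodules. If $F \to N$ is a free resolution of a right module, then $F \otimes_U I'$ is a complex of $\Gamma'$-acyclic modules quasi-isomorphic to $N$. As $\Gamma'$ has finite cohomological dimension,
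$$
N \lo_U {\rm R}\Gamma'(U) \simeq F \otimes_U \Gamma'(I') = \Gamma'(F \otimes_U I') \simeq {\rm R}\Gamma'(N).
$$
This has cohomology in degrees $0, \ldots, e$ only.
\end{proof}

\begin{theorem}
\label{casetwo}
If $U$ is affine PI, then it is Gorenstein.
\end{theorem}

\begin{proof}
For a finite-dimensional left module $V$ with linear dual $V^*$, one has $U \otimes V^* = \Hom_k(V,U)$, and hence $T^i(V^*) \simeq \Ext^i_U(V,U)$, naturally in $V$. For a finitely generated left module $M$, put $M^\circ := \varinjlim (M/JM)^*$, and let $I$ be an injective resolution of the left module $U$. By Theorem \ref{formula}(i), $T^i$ commutes with directed colimits, so that
\begin{equation}
\label{local}
T^i(M^\circ) \simeq \varinjlim \Ext^i_U(M/JM,U) \simeq H^i\Hom_U(M,\Gamma(I)) = \Ext^i_U(M, {\rm R}\Gamma(U)).
\end{equation}

By Lemma \ref{flat}, the restriction of ${\rm R}\Gamma(U)$ to $s(A)$ has finite flat dimension. As $A$ is Gorenstein, it has finite injective dimension. So there is an $m$ with $\Ext^i_A(Z,{\rm R}\Gamma(U)) = 0$ for all $i>m$ and all left $A$-modules $Z$.

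Given $V$, take $M := U \otimes_s V$. Then \eqref{local} yields
$$
T^i(M^\circ) \simeq \Ext^i_A(V,{\rm R}\Gamma(U)) = 0 \qquad \text{for } i>m.
$$
The action map $M \to V$ has the $s(A)$-linear section $v \mapsto 1 \otimes v$. Dualising, we see that $V^*$ is a direct summand of $M^\circ$ as a right $A$-module. By Corollary \ref{restriction}, $\Ext^i_U(V,U) \simeq T^i(V^*) = 0$ for all $i > m+c$, a bound independent of $V$. We conclude by Lemma \ref{pi}(iii) and Lemma \ref{oneside}.
\end{proof}

Together with Theorem \ref{caseone} and the opening observation of this section, this proves Theorem \ref{thmB}.

\section{Examples and applications}
\label{examples}

\subsection{Hopf algebras and weak Hopf algebras}

\begin{corollary}
A noetherian Hopf algebra $H$ is AS Gorenstein if and only if it has a rigid dualising complex.
\end{corollary}

\begin{proof}
One implication is \cite[Prop.~4.5]{BZ}. For the other, recall that the antipode of a noetherian Hopf algebra is bijective by Sciandra's theorem \cite{Sci}, so that $H$ is a projective Hopf algebroid over $k$. By Theorem \ref{thmC}, $H$ is Gorenstein and $\Lambda$ is one-dimensional, say in degree $d$.

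It remains to see that the injective dimension equals $d$. For any left module $M$, one has $\RHom_H(M,H) \simeq \RHom_H(k,X)$ with $X := \Hom_k(M,H)$. Since $\Hom_k(M,-)$ preserves injectives, $X$ has finite injective dimension, hence finite flat dimension. Thus $\RHom_H(k,X) \simeq \Lambda \lo_H X$ has no cohomology above degree $d$. The antipode transports these properties to right modules.
\end{proof}

A weak Hopf algebra with bijective antipode is a Hopf algebroid over a separable algebra \cite{Bo}, and is therefore projective. By Theorem \ref{thmB}, a noetherian weak Hopf algebra with bijective antipode is Gorenstein whenever it has a rigid dualising complex or is affine PI. For those finite over an affine centre, this is due to \cite{RWZ}.

\subsection{Filtered Hopf algebroids}
\label{filtered}

An algebra is \emph{differential of finite type} if it has a nonnegative exhaustive filtration whose associated graded algebra is finite over an affine central subalgebra. By Yekutieli and Zhang \cite{YZ}, such an algebra $C$ is noetherian, so is $\Ce$, and $C$ has a rigid dualising complex. The class contains all algebras finite over an affine centre, the enveloping algebras of finitely generated Lie-Rinehart algebras over affine bases, and their quotients. Theorems \ref{thmA}--\ref{thmC} thus give the following statement, in which no homological assumption is made on $U$ except in the last sentence.

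\begin{corollary}
\label{differential}
Let $(U,A)$ be a projective Hopf algebroid with $U$ and $A$ differential of finite type.
\begin{enumerate}
\item $U$ is Gorenstein if and only if $A$ is, and then $\Lambda$ is a tilting complex over $A$.
\item Let $A$ be the coordinate ring of a connected affine Gorenstein scheme of finite type. Then $\Ext^i_U(A,U)$ is nonzero for a single $i = d$, where it is an invertible $A$-bimodule. If, moreover, $A$ is smooth of dimension $n$ and has finite projective dimension over $U$, then $U$ has Van den Bergh duality of dimension $n+d$.
\end{enumerate}
\end{corollary}

\begin{example}
Projectivity cannot be dropped. Let $A = k[x]$ and $L = (A/xA)^2$, with zero bracket and anchor. The enveloping algebra $k[x,y,z]/(xy,xz)$ is a commutative affine Hopf algebroid over a smooth base. Its spectrum is a plane meeting a line, so it is not Gorenstein.
\end{example}

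\subsection{Dualising modules and their quantisations}

In \cite[\S6.4]{CGK}, one assumes that $U$ and $A$ are noetherian, that $\Ext^\bullet_U(A,U)$ is concentrated in one degree $d$, and that it is there a dualising module, finitely generated projective over $A$ on both sides. It is then shown that, for any quantisation $(U_h,A_h)$, the module $\Ext^d_{U_h}(A_h,U_h)$ is dualising and yields an equivalence between complete left and right $U_h$-modules. By Corollary \ref{differential}(ii), these assumptions are satisfied by every projective Hopf algebroid that is differential of finite type over a connected affine Gorenstein scheme of finite type, whether or not it is cocommutative or has an antipode.

\end{document}
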